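\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exam}{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Hol}{\operatorname{Hol}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\vep}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title[The number of commutators in the Magnus and Hausdorff expansions]
{The number of commutators in the Magnus and Hausdorff expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We count the products needed to evaluate the Magnus expansion when intermediate results may be reused. The pre-Lie Magnus expansion is obtained to order $n$ with fewer than $4n$ pre-Lie products, and $n-2$ are necessary. The first $p$ Taylor coefficients of the classical expansion require $\Theta(p^2)$ commutators. The sum of the series turns out to be cheaper than its terms. Near the origin, the Baker--Campbell--Hausdorff series and the Magnus logarithm of a trigonometric polynomial are evaluated within $\vep$ by $O\bigl(\log\frac1\vep\,(\log\log\frac1\vep)^2\bigr)$ commutators, which is optimal up to the iterated logarithm. For an arbitrary analytic coefficient, $(\log\frac1\vep)^{3/2+o(1)}$ commutators suffice. The proofs replace the Bernoulli recursion by quadratic differential equations.
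\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sect:intro}

This paper grew out of the observation that closes the work~\cite{EM1} of Ebrahimi-Fard and Manchon: the pre-Lie structure behind the expansions of Magnus and Fer can be used to save commutators. Our aim is to find out how many commutators these expansions really need. We first describe the problem and the answers informally.

Magnus~\cite{Magnus} writes the solution of the initial value problem:
\begin{equation}
\label{IVP}
   \dot Y(t)=A(t)Y(t),\qquad Y(0)=1,
\end{equation}
as $Y=\exp\Omega$, where:
\begin{equation}
\label{Magnus}
   \dot\Omega=\beta(\ad_\Omega)(A),\qquad
   \beta(z):=\frac{z}{e^z-1}=\sum_{m\ge0}\frac{B_m}{m!}z^m .
\end{equation}
For a coefficient taking two constant values in succession, this gives the Baker--Campbell--Hausdorff series $\log(e^xe^y)$. It is shown in~\cite{EM1} that (\ref{Magnus}) and Fer's product expansion~\cite{Fer} make sense in any dendriform algebra, and involve only the associated pre-Lie product $\rhd$. The Magnus recursion then reads:
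\begin{equation}
\label{preLieMagnus}
   \Omega'=\beta(L_{\Omega'})(\lambda a),\qquad L_x(y):=x\rhd y .
\end{equation}
This element also appears in the work of Agrachev and Gamkrelidze~\cite{AG}.

There are two ways to measure the size of such an expansion. One may expand it and count terms. This was done with trees by Iserles and N{\o}rsett~\cite{IN}, with graded Lie bases by Munthe-Kaas and Owren~\cite{MO}, and with pre-Lie monomials in~\cite{EM1,EM2,AK}. The known expanded formulas grow exponentially with the order. Or one may allow intermediate results to be combined linearly and reused, and count only the products actually formed. This is the usual cost in Lie group integration, and the one we adopt. Blanes, Casas and Ros~\cite{BCR} found Magnus integrators of orders $4$, $6$ and $8$ with $1$, $3$ and $6$ commutators, and Blanes and Casas~\cite{BC} optimized the first orders of the Hausdorff series. At a general order $p$, recursions organized by degree, such as those of~\cite{KO} and~\cite[\S2.15]{Var}, use about $p^3$ commutators. Fast polynomial multiplication brings this close to $p^2$. We know of no earlier upper bound below $p^2$, and of no superlinear lower bound.

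\medskip

Our results are collected in the following table. In the last three lines the inputs lie in a fixed neighbourhood of zero in an arbitrary Banach algebra, the error is at most $\vep$, and $\ell:=\log(1/\vep)$. Truncating the series achieves this error at an order $p$ proportional to $\ell$.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l|c|c}
object & operation & necessary & sufficient\\ \hline
$\Omega'$ up to order $n$ & pre-Lie product & $n-2$ & $4n$\\
Taylor coefficients $\Omega_1,\dots,\Omega_p$ & commutator & $\lfloor (p-1)^2/4\rfloor$ & $8p^2$\\
$\log(e^xe^y)$ & commutator & $c\,\ell$ & $C\ell\log^2\ell$\\
$\Omega(2\pi)$, $A$ with $K$ harmonics ($K$ fixed) & commutator & $c\,\ell$ & $C_K\,\ell\log^2\ell$\\
$\Omega(h)$, $A$ analytic & commutator & $c\,\ell$ & $C\ell^{3/2}\log^4\ell$
\end{tabular}
\end{center}
The first four lines determine the exponent of growth. The last one does not, but together with the second it shows that the Magnus series can be summed with far fewer commutators than are needed to produce its terms.

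The first upper bound comes from a Newton iteration whose residual is given by Fer's formula. The near-linear bounds have a different origin. We deform the coefficient $A$ without changing $Y$ at the endpoint, until the logarithm can be read off. The deformation is chosen to be a \emph{quadratic} differential equation in finitely many unknowns, so that no Bernoulli series occurs in it. For the Hausdorff series it is a Schlesinger system with four poles, and the series is recovered as a limit of its solution. These equations have to be followed for a time proportional to $\ell$, but their analyticity allows the steps to grow geometrically.

Several ingredients are classical. The flow of Section~\ref{sect:flow} is a form of the band-preserving Floquet flow of Verdeny, Mielke and Mintert~\cite{VMM}. The system of Section~\ref{sect:BCH} is Schlesinger's~\cite{Sch}, whose behaviour at colliding poles was studied by Jimbo~\cite{Jimbo}. A link between Fuchsian connections and the Hausdorff series also underlies~\cite{AET}. Newton's method for power series, and the splitting of a series at degree $\sqrt\ell$, are borrowed from Brent and Kung~\cite{BK}. We also use on-line multiplication~\cite{FS,vdH} and the Hankel rank bound of realization theory~\cite{HK}. The opposite problem, approximating $e^{x+y}$ by few exponentials and no commutators, has recently been solved with polylogarithmic cost in~\cite{MDK}.

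\medskip

The plan is the following. Section~\ref{sect:slf} fixes the cost model and contains three lemmas. Section~\ref{sect:Newton} treats the pre-Lie Magnus expansion. Sections~\ref{sect:flow} and~\ref{sect:BCH} introduce the two flows and prove the near-linear bounds. In Section~\ref{sect:appl} we apply these results to Rota--Baxter algebras and to the classical expansion, prove the remaining lower bounds, and say what is left open.

\section{Straight-line formulas}
\label{sect:slf}

Consider a vector space with a bilinear product, which will be a pre-Lie product or a commutator. A {\sl straight-line formula of cost $M$} is a list $g_1,\dots,g_M$ in which each $g_i$ is the product of two linear combinations of the inputs and of $g_1,\dots,g_{i-1}$. Its outputs are linear combinations of the inputs and of the $g_i$. The scalars are part of the formula: they depend neither on the inputs nor on the algebra. We allow complex scalars; see Remark~\ref{rmk:Lie} for real ones.

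\begin{exam}\label{ex:Horner}
By Horner's rule, $\sum_{j=0}^m L_x^j(y_j)=y_0+x\rhd(y_1+x\rhd(y_2+\cdots))$ has cost $m$. The same holds with $\ad_x$ in place of $L_x$ when the product is the commutator.
\end{exam}

\begin{exam}\label{ex:poly}
Let $u(t)$ and $v(t)$ be polynomials with $h$ coefficients each in a Lie algebra. All coefficients of $[u(t),v(t)]$ are obtained at cost $2h-1$, by evaluating at $2h-1$ scalar points and interpolating.
\end{exam}

When a differential equation is solved by power series, the factors of a product become known only one coefficient at a time. The next two lemmas are the Lie versions of a standard device~\cite{FS,vdH}.

\begin{lem}\label{lem:online}
The sums $z_n=\sum_{i+j=n+1}[x_i,y_j]$, $1\le n\le m$, where $i,j\geq1$, can be computed with at most $4(m+1)\log_2(m+1)$ commutators, in such a way that $z_n$ is obtained before any $x_i$ or $y_i$ with $i>n$ is used.
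\end{lem}

\begin{proof}
Partition the pairs $(i,j)$ into the squares $[h,2h)\times[lh,(l+1)h)$, where $h=1,2,4,\dots$ and $l\ge1$, together with their mirror images for $l\ge2$. Such a square involves only indices up to $(l+1)h-1$, and contributes only to those $z_n$ with $n\ge(l+1)h-1$. We process it at step $n=(l+1)h-1$, at cost less than $2h$ by Example~\ref{ex:poly}. There are at most $\log_2(m+1)$ relevant values of $h$, and at most $2(m+1)/h$ relevant squares for each.
\end{proof}

From now on $c$ and $C$ denote positive absolute constants, which may change from line to line.

\begin{lem}\label{lem:Taylor}
Let the vector field $f(\tau,x)$ be given by a formula with $s$ commutators. Its inputs are the components of $x$ and some fixed elements, and its scalars may be holomorphic functions of $\tau$ near $\tau_0$. Then, for $m\ge2$, the Taylor polynomial of degree $m$ at $\tau_0$ of the solution of $\dot x=f(\tau,x)$ is computed from $x(\tau_0)$ and the fixed elements at cost at most $Csm\log m$.
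\end{lem}

\begin{proof}
Run the formula on power series in $\tau-\tau_0$. Multiplication by a scalar series is a linear operation, and each commutator is handled by Lemma~\ref{lem:online}. The coefficients $x_0,\dots,x_n$ of the solution then yield the $n$-th coefficient of each intermediate result in turn, and finally that of $f(\tau,x(\tau))$, which is $(n+1)x_{n+1}$.
\end{proof}

In all analytic statements $\cB$ is a complex Banach algebra with a unit of norm one, so that $\|[x,y]\|\le2\|x\|\|y\|$. We take $0<\vep\le1/10$ and put $\ell=\log(1/\vep)$. For an integrable $\cB$-valued function $A$ on an interval, bounded or not, let $\Hol A$ be the value at the right end of the solution of $\dot Y=AY$ which equals $1$ at the left end. The iterated integral series gives:
\begin{equation}
\label{Lip}
   \|\Hol A-1\|\le e^{\|A\|_{L^1}}-1,\qquad
   \|\Hol A-\Hol B\|\le e^{\max(\|A\|_{L^1},\|B\|_{L^1})}\|A-B\|_{L^1}.
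\end{equation}
The logarithm is always the principal one. It is $2$-Lipschitz on the ball $\|g-1\|\le1/2$, and $\log e^u=u$ if $\|u\|\le1$.

\begin{lem}\label{lem:flat}
Let $A(t,\tau)$ and $G(t,\tau)$ be smooth for $t\in[t_0,t_1]$, and suppose that:
\begin{equation}
\label{flat}
   \partial_\tau A=\partial_tG+[G,A].
\end{equation}
Then $H(\tau):=\Hol A(\cdot,\tau)$ satisfies $\partial_\tau H=G(t_1,\tau)H-HG(t_0,\tau)$.
\end{lem}

\begin{proof}
Let $\partial_tY=AY$ and $Y(t_0)=1$. By (\ref{flat}), $W:=\partial_\tau Y-GY$ solves $\partial_tW=AW$. As $W(t_0)=-G(t_0)$, we get $W=-YG(t_0)$.
\end{proof}

\section{The pre-Lie Newton recursion}
\label{sect:Newton}

Let $(\cP,\rhd)$ be a left pre-Lie algebra over a field $k$ of characteristic zero. Put $\ad_x(y)=[x,y]=x\rhd y-y\rhd x$. The pre-Lie identity says that $[L_x,L_y]=L_{[x,y]}$. This remains true on $\cP\oplus k\un$ if we set $L_x\un:=x$. Applying $1/\beta(L_{\Omega'})$ to (\ref{preLieMagnus}), we see that $\Omega'\in\lambda\cP[[\lambda]]$ satisfies:
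\begin{equation}
\label{orbit}
   e^{L_{\Omega'}}\un=\un+\lambda a .
\end{equation}
For $x\in\lambda\cP[[\lambda]]$ define the residual:
\begin{equation}
\label{residual}
   r(x):=e^{-L_x}(\un+\lambda a)-\un
   =\sum_{j\ge0}\frac{(-1)^j}{j!}L_x^j\Bigl(\lambda a-\frac{x}{j+1}\Bigr).
\end{equation}
For $x=\lambda a$ this is $\sum_{j>0}\frac{(-1)^jj}{(j+1)!}L_x^j(x)$, the first correction in the pre-Lie Fer expansion of~\cite{EM1}. Fer's method places the correction in a new exponential. We absorb it into the existing one.

\begin{lem}\label{lem:Newton}
If $x\equiv\Omega'$ modulo $\lambda^{q+1}$, then $r(x)\equiv0$ modulo $\lambda^{q+1}$, and:
$$
   x+\beta(-\ad_x)\bigl(r(x)\bigr)\equiv\Omega'\pmod{\lambda^{2q+2}}.
$$
\end{lem}

\begin{proof}
Write $\Omega'=x+v$. Terms at least quadratic in $v$ vanish modulo $\lambda^{2q+2}$. The formula for the derivative of the exponential therefore gives:
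$$
   e^{-L_x}e^{L_{x+v}}\equiv1+L_w\pmod{\lambda^{2q+2}},\qquad w:=\frac{1-e^{-\ad_x}}{\ad_x}(v).
$$
Apply both sides to $\un$. By (\ref{orbit}) we get $r(x)\equiv w$, and $v=\beta(-\ad_x)(w)$.
\end{proof}

\begin{thm}\label{thm:preLie}
For every $n\ge1$ there is a formula with rational scalars, input $\lambda a$ and fewer than $4n$ pre-Lie products whose output is congruent to $\Omega'$ modulo $\lambda^{n+1}$ in every pre-Lie algebra. Any formula with this property has at least $n-2$ products.
\end{thm}

\begin{proof}
For $n=1$ take $\lambda a$. For $n\geq2$ put $q=\lfloor n/2\rfloor$, and let $x$ be the output of the formula for $q$. Modulo $\lambda^{n+1}$, only the terms $j\le n-1$ of (\ref{residual}) matter. They cost $n-1$ products by Example~\ref{ex:Horner}. The residual is divisible by $\lambda^{q+1}$, so in Lemma~\ref{lem:Newton} only the powers of $\ad_x$ up to $n-q-1$ matter. They cost $2(n-q-1)\le n-1$ products. Since $2q+2\ge n+1$, this gives the formula for $n$. Its total cost is less than $2n+2(n/2)+2(n/4)+\cdots=4n$.

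For the lower bound, let $\cP$ have basis $e,f$ with $e\rhd f=f$ and all other products of basis elements zero. This is a pre-Lie algebra. For $a=e+f$ we have $\Omega'=\lambda e+\lambda\beta(\lambda)f$. By induction, a formula of cost $M$ outputs $\alpha\lambda e+Q(\lambda)f$, with $\alpha$ a constant and $\deg Q\le M+1$. As $B_m\neq0$ for even $m$, we need $M\ge m$ for the largest even $m\le n-1$.
\end{proof}

\section{The Magnus flow}
\label{sect:flow}

We now turn to the sum of the series, beginning with a periodic coefficient having $K\ge1$ harmonics:
$$
   A(\theta)=\sum_{|k|\le K}A_ke^{ik\theta}=A_-(\theta)+A_0+A_+(\theta),\qquad 0\le\theta\le2\pi .
$$
Here $A_\pm$ collect the positive and the negative frequencies. We seek $\Omega(2\pi)=\log\Hol A$, the inputs being the $A_k\in\cB$. In (\ref{flat}) we choose:
$$
   G(\theta):=i\sum_{k\ne0}\operatorname{sgn}(k)A_k\,(e^{ik\theta}-1).
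$$
Since $[A_+-A_-,A]=2[A_+,A_-]+[A_+-A_-,A_0]$, the commutator $[G,A]$ is again a trigonometric polynomial of degree at most $K$. So (\ref{flat}) is a closed quadratic system:
\begin{equation}
\label{Magnusflow}
   \frac{dA_k}{d\tau}=-|k|A_k+[G,A]_k,\qquad |k|\le K.
\end{equation}
Its right-hand side costs $2K+1$ commutators, by interpolation at $2K+1$ equally spaced angles. As $G(0)=G(2\pi)=0$, Lemma~\ref{lem:flat} shows that $\Hol A$ is constant along the flow. For $\sigma\ge0$ introduce the submultiplicative norms:
$$
   \|A\|_\sigma:=\sum_k\|A_k\|e^{\sigma|k|}.
$$

\begin{lem}\label{lem:flow}
Let $A^\tau$ be the solution of (\ref{Magnusflow}) with initial value $A$, and suppose that $\|A\|_\sigma<1/8$. Then $A^\tau$ exists for all $\tau\ge0$, with $\|A^\tau\|_{\sigma+\tau/2}\le\|A\|_\sigma$. It is also holomorphic in the disc $|\tau|<\sigma/2$, where $\|A^\tau\|_0\le1/8$.
\end{lem}

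\begin{proof}
For a weight $\rho\ge0$ put $d:=\sum_k|k|\,\|A^\tau_k\|e^{\rho|k|}$ and $N:=\|A^\tau\|_\rho$. Then $\|G\|_\rho\le2d$, so that $\|[G,A^\tau]\|_\rho\le4dN$. Let $D^+$ denote the upper right derivative.

For real $\tau\geq0$ take $\rho=\sigma+\tau/2$. The linear term of (\ref{Magnusflow}) contributes $-d$ to $D^+N$, and the growth of the weight contributes $d/2$. Hence $D^+N\le-d/2+4dN$.

On a ray $\tau=\xi e^{i\varphi}$ with $0\le\xi<\sigma/2$, take $\rho=\sigma-2\xi$. Then $D^+N\le d-2d+4dN$.

In both cases $N$ does not increase as long as $N<1/8$. The solution therefore continues along each of these rays with the stated bounds.
\end{proof}

\begin{thm}\label{thm:Floquet}
Suppose that $\|A\|_0\le1/50$. Then $\log\Hol A=2\pi\lim_{\tau\to\infty}A_0^\tau$. Moreover there is a formula, depending only on $K$ and $\vep$, which computes $\log\Hol A$ within $\vep$ for all such $A$ with at most:
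$$
   CK\Lambda\log^2(K\Lambda),\qquad \Lambda:=\log(K/\vep),
$$
commutators.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:flow} with $\sigma=0$ we have $\|A^\tau-A^\tau_0\|_0\le e^{-\tau/2}$. So (\ref{Lip}) gives $\exp(2\pi A_0^\tau)\to\Hol A$. Since $\|\Hol A-1\|<1/4$ and $\|2\pi A_0^\tau\|\le1$, the first assertion follows.

For the second, let $P$ be a large constant multiple of $\Lambda$, and put $m=\lceil3P\rceil$ and $\sigma_j=(9/8)^j/K$. Let $J$ be the first index with $\sigma_J>P$, so that $J\le C\log(KP)$. Starting from $A^{(0)}=A$, define $A^{(j+1)}$ in two steps:
\begin{itemize}
\item[(i)] evaluate at $\tau=\sigma_j/4$ the Taylor polynomial of degree $m$ of the solution of (\ref{Magnusflow}) with initial value $A^{(j)}$;
\item[(ii)] delete the harmonics with $|k|\sigma_{j+1}>P$.
\end{itemize}
The second step is what keeps these long explicit steps stable.

Suppose that $\|A^{(j)}\|_{\sigma_j}<1/8$, and let $B$ be the exact solution at $\tau=\sigma_j/4$. By Lemma~\ref{lem:flow} we have $\|B\|_{\sigma_{j+1}}\le\|A^{(j)}\|_{\sigma_j}$. By the same lemma and Cauchy's estimates, the error in step (i) is at most $2^{-m}\le e^{-2P}$ in the norm $\|\cdot\|_0$. On the retained harmonics the weight $e^{\sigma_{j+1}|k|}$ is at most $e^P$, and on the deleted ones it exceeds $e^P$. Therefore:
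$$
   \|A^{(j+1)}\|_{\sigma_{j+1}}\le\|A^{(j)}\|_{\sigma_j}+e^{-P},\qquad
   \|A^{(j+1)}-B\|_0\le e^{-2P}+\tfrac18e^{-P}\le e^{-P}.
$$
We have $\|A^{(0)}\|_{\sigma_0}\le e/50<1/16$, and our choice of $P$ ensures $Je^{-P}\le1/16$. So the hypothesis $\|A^{(j)}\|_{\sigma_j}<1/8$ holds at every step.

Since $\Hol B=\Hol A^{(j)}$, each step changes the holonomy by at most $Ce^{-P}$, by (\ref{Lip}). The last iterate $A^{(J)}$ is constant in $\theta$. Thus $\|\exp(2\pi A^{(J)})-\Hol A\|\le CJe^{-P}$, and $2\pi A^{(J)}$ is within $CJe^{-P}\le\vep$ of $\log\Hol A$. By Lemma~\ref{lem:Taylor}, each of the $J$ steps costs at most $CKP\log P$.
\end{proof}

\section{The Hausdorff flow}
\label{sect:BCH}

The product $e^xe^y$ is the holonomy of two point masses, which have infinitely many harmonics. We replace them by Poisson kernels on the real line and move the poles away from it. Put $k_j(t)=1/(t-z_j)$, where for $\tau>0$:
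$$
   z_1=-1+i\tau,\qquad z_2=1+i\tau,\qquad z_3=-1-i\tau,\qquad z_4=1-i\tau .
$$
We make the Ansatz:
$$
   A=\sum_{j=1}^4R_jk_j,\qquad G=-\sum_{j=1}^4\dot z_jR_jk_j,\qquad \sum_{j=1}^4R_j=0,
$$
with $R_j=R_j(\tau)\in\cB$, the dot standing for $d/d\tau$. The double poles in (\ref{flat}) cancel. Comparing residues shows that (\ref{flat}) is equivalent to Schlesinger's equations:
\begin{equation}
\label{Schlesinger}
   \dot R_j=\sum_{l\ne j}\frac{\dot z_l-\dot z_j}{z_l-z_j}\,[R_l,R_j],
\end{equation}
which preserve $\sum R_j$. Here $A=O(t^{-2})$ and $G=O(t^{-1})$ at infinity, locally uniformly in $\tau$. Letting the endpoints tend to $\pm\infty$ in Lemma~\ref{lem:flat}, we see that $\Hol A$, taken over the whole line, is independent of $\tau>0$. We examine the two ends $\tau\to0$ and $\tau\to\infty$ in turn.

\medskip

Near $\tau=0$ use the unknowns $R_1$, $R_2$ and $D:=R_1+R_3$, so that $R_3=D-R_1$ and $R_4=-D-R_2$. The system (\ref{Schlesinger}) becomes:
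\begin{equation}
\label{start}
\begin{gathered}
   \dot D=\frac{[R_4,R_1]}{\tau+i}-\frac{[R_3,R_2]}{\tau-i},\\
   \dot R_1=\Bigl[\frac D\tau,R_1\Bigr]+\frac{[R_4,R_1]}{\tau+i},\qquad
   \dot R_2=-\Bigl[\frac D\tau,R_2\Bigr]+\frac{[R_3,R_2]}{\tau-i}.
\end{gathered}
\end{equation}
We impose the initial conditions:
\begin{equation}
\label{init}
   D(0)=0,\qquad R_1(0)=\frac{y}{2\pi i},\qquad R_2(0)=\frac{x}{2\pi i}.
\end{equation}

\begin{lem}\label{lem:start}
If $\|x\|,\|y\|\le c$, then (\ref{start}), (\ref{init}) has a holomorphic solution in $|\tau|<3/4$, bounded by $C(\|x\|+\|y\|)$. Its Taylor polynomial of degree $m\geq2$ at $0$ costs at most $Cm\log m$. For $0<\tau<3/4$ it satisfies $\Hol A=e^xe^y$.
\end{lem}

\begin{proof}
Consider the Banach space of triples $(D,R_1,R_2)$ of bounded holomorphic functions on the disc with $D(0)=0$. The map $D\mapsto D/\tau$ is bounded, by Schwarz's lemma. So the integrated form of (\ref{start}) reads $X=X_0+Q(X)$ with $Q$ a bounded quadratic map. For small $X_0$ the contraction principle gives a solution of norm at most $2\|X_0\|$.

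Suppose that the Taylor coefficients are known up to degree $n$. The first equation gives the coefficient of degree $n+1$ of $D$, which is the coefficient of degree $n$ of $D/\tau$. The other two equations then give the coefficients of degree $n+1$ of $R_1$ and $R_2$. Four applications of Lemma~\ref{lem:online} yield the cost.

Finally, write:
$$
   A=R_1(k_1-k_3)+R_2(k_2-k_4)+D(k_3-k_4).
$$
The last term has $L^1$ norm $O(\tau\log(1/\tau))$ as $\tau\to0$. The functions $k_1-k_3$ and $k_2-k_4$ are $2\pi i$ times Poisson kernels centred at $-1$ and $1$. Up to an error tending to zero in $L^1$, we may restrict the first to $t<0$ and the second to $t>0$. By (\ref{Lip}), the constant $\Hol A$ equals $e^{2\pi iR_2(0)}e^{2\pi iR_1(0)}=e^xe^y$.
\end{proof}

For $\tau\ge1/e$ put $\tau=e^{u-2}$, so that $u\ge1$. Use the unknowns $R_1$, $R_4$ and $S:=R_1+R_2$, so that $R_2=S-R_1$ and $R_3=-S-R_4$. With $g_\pm:=\mp i/(\tau\pm i)$, the system (\ref{Schlesinger}) becomes:
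\begin{equation}
\label{end}
\begin{gathered}
   \frac{dS}{du}=g_+[R_4,R_1]+g_-[R_3,R_2],\\
   \frac{dR_1}{du}=[R_1,S]+g_+[R_4,R_1],\qquad
   \frac{dR_4}{du}=[S,R_4]+g_+[R_1,R_4].
\end{gathered}
\end{equation}
The poles of $g_\pm$ lie at $u=2+i\pi(n+\frac12)$, $n\in\mathbb Z$, outside the closed sector $|\arg u|\le\pi/6$. In this sector, therefore, $|g_\pm|\le Ce^{-\operatorname{Re}u}$. For a state $(S,R_1,R_4)$ write:
$$
   s:=\|S\|,\qquad r:=\|R_1\|+\|R_4\|,\qquad N_v:=s+e^{-v/8}r\quad(v\ge1).
$$

\begin{lem}\label{lem:end}
There is an absolute constant $c_1\in(0,1/32]$ with the following property. Let $u_0\ge1$, and consider a solution of (\ref{end}) with $N_{u_0}\le c_1$ at $u=u_0$. Then it is holomorphic in $|u-u_0|<u_0/2$, where $s+r\le e^{u_0}$. It also exists for all real $u\ge u_0$, and there:
$$
   N_u(u)\le N_{u_0}(u_0)+\frac{c_1}4\int_{u_0}^ue^{-3v/4}\,dv .
$$
\end{lem}

\begin{proof}
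Follow a ray $u=u_0+\xi e^{i\varphi}$, with $\xi<u_0/2$ or $\varphi=0$. It stays in the sector. For an absolute constant $C_1$, the equations give:
$$
   D^+s\le C_1e^{-\operatorname{Re}u}(r+s)^2,\qquad
   D^+r\le2sr+C_1e^{-\operatorname{Re}u}(r+s)^2 .
$$
Choose $c_1\le1/32$ with $32C_1c_1\le1$. Put $v=u_0+\xi$ and $N=N_v(u)$. As long as $N\le2c_1$, we have $2s\le1/8$, so the term $2sr$ is absorbed by the decrease of the weight $e^{-v/8}$. Since $r+s\le e^{v/8}N$, we obtain:
$$
   D^+N\le2C_1e^{v/4-\operatorname{Re}u}N^2\le\frac{c_1}4\,e^{v/4-\operatorname{Re}u}.
$$
For $\varphi=0$ the exponent is $-3v/4$. This gives the last assertion, and $N$ stays below $2c_1$. For $\xi<u_0/2$ the exponent is at most $-u_0/8$. Then $N$ increases by at most $\frac18c_1u_0e^{-u_0/8}<c_1$, and again stays below $2c_1$. Hence $r+s\le2c_1e^{3u_0/16}\le e^{u_0}$ in the disc.
\end{proof}

We can now state the result for the Hausdorff series.

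\begin{thm}\label{thm:BCH}
There are absolute constants $c,C>0$ such that, for $\|x\|,\|y\|\le c$, the solution of (\ref{start}), (\ref{init}) exists for all $\tau\ge0$ and:
$$
   \log(e^xe^y)=2\pi i\lim_{\tau\to\infty}\bigl(R_1(\tau)+R_2(\tau)\bigr).
$$
Moreover there is a formula, depending only on $\vep$, which computes $\log(e^xe^y)$ within $\vep$ for all such $x,y$ with at most $C\ell\log^2\ell$ commutators.
\end{thm}

\begin{proof}
Any state $(S,R_1,R_4)$ at a real time $u\ge1$ defines the coefficient:
$$
   A=S(k_2-k_3)+R_1(k_1-k_2)+R_4(k_4-k_3).
$$
The Cauchy--Schwarz inequality gives $\|k_j-k_l\|_{L^1}\le\pi|z_j-z_l|/\tau$. Hence the first term has $L^1$ norm at most $Cs$, and the other two together at most $2\pi r/\tau$. Also $\int(k_2-k_3)\,dt=2\pi i$. By (\ref{Lip}), on the set of states with $N_u\le2c_1$ the holonomy is a Lipschitz function of the state, uniformly in $u\geq1$, and:
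\begin{equation}
\label{readoff}
   \|\Hol A-e^{2\pi iS}\|\le Cr/\tau\le Ce^{-7u/8}.
\end{equation}
Take $c$ so small that $\|e^xe^y-1\|\le1/4$ and that the solution of Lemma~\ref{lem:start} has $N_1\le c_1/4$ at $u=1$. Lemma~\ref{lem:end} and (\ref{readoff}) then prove the first assertion.

For the second, let $P$ be a large constant multiple of $\ell$, and put $m=\lceil5P\rceil$ and $u_j=(5/4)^j$. Let $J\le C\log P$ be the first index with $u_J\ge2P$. We obtain an approximate state at $u_0=1$ by evaluating at $\tau=1/e$ the Taylor polynomial of degree $m$ from Lemma~\ref{lem:start}. As $1/e<3/8$, its error is at most $C2^{-m}\le e^{-P}$. We pass from $u_j$ to $u_{j+1}$ by the Taylor polynomial of degree $m$ of the solution of (\ref{end}) through the current state.

Suppose that the current state has $N_{u_j}\le c_1$. The step is half the radius of the disc in Lemma~\ref{lem:end}, so the error committed in the norm $s+r$ is at most $2^{-m}e^{2P}\le e^{-P}$. Summing these errors and the increments from Lemma~\ref{lem:end}, we see that the next state satisfies:
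$$
   N_{u_{j+1}}\le\frac{c_1}4+\frac{c_1}4\int_1^\infty e^{-3v/4}\,dv+(J+1)e^{-P}\le c_1 .
$$
So the hypothesis holds at every step. The exact flow preserves the holonomy, and each error changes it by at most $Ce^{-P}$. By (\ref{readoff}), the final state satisfies $\|e^{2\pi iS}-e^xe^y\|\le CJe^{-P}$. Thus $2\pi iS$ is within $CJe^{-P}\le\vep$ of $\log(e^xe^y)$.

The right-hand side of (\ref{end}) costs four commutators. By Lemmas~\ref{lem:Taylor} and~\ref{lem:start}, the total cost is at most $CJP\log P$.
\end{proof}

\begin{rmk}
As a check, insert the initial values into the right-hand side of the first equation of (\ref{end}). The second-order term of $2\pi i\,S(\infty)$ comes out as:
$$
   \frac{[x,y]}{2\pi i}\int_0^\infty(g_--g_+)\frac{d\tau}\tau
   =\frac{[x,y]}{2\pi i}\int_0^\infty\frac{2i\,d\tau}{1+\tau^2}=\frac12[x,y].
$$
\end{rmk}

\section{Applications}
\label{sect:appl}

We now return to Rota--Baxter algebras and to the problem (\ref{IVP}), and complete the table of the introduction.

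\subsection{Rota--Baxter algebras}

An associative algebra with a Rota--Baxter map $R$ of weight $\theta$ carries the pre-Lie product $a\rhd b=R(a)b-bR(a)-\theta ba$. The corresponding element $\Omega'$ gives the exponent in the non-commutative Spitzer identity~\cite{EM1}. By Theorem~\ref{thm:preLie}, it is obtained modulo $\lambda^{n+1}$ with fewer than $4n$ applications of $R$ and fewer than $8n$ multiplications.

\subsection{The terms of the classical Magnus expansion}

Let $A(t)=\sum_{j\ge1}a_jt^{j-1}$ have coefficients in a Lie algebra $\mathfrak g$. Write the solution of (\ref{Magnus}) with $\Omega(0)=0$ as $\Omega(t)=\sum_{n\ge1}\Omega_nt^n$. The $\Omega_n$ are Lie polynomials in the $a_j$.

\begin{thm}\label{thm:terms}
There is a formula with inputs $a_1,\dots,a_p$, outputs $\Omega_1,\dots,\Omega_p$ and fewer than $8p^2$ commutators. Every such formula has at least $\lfloor(p-1)^2/4\rfloor$ commutators.
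\end{thm}

\begin{proof}
The space $\mathfrak g[t]/(t^p)$ is a pre-Lie algebra for $U\rhd V=[\int_0^tU,V]$, and monomials with more than $p$ factors vanish in it. So the formula of Theorem~\ref{thm:preLie}, with $n=p$, $\lambda=1$ and $a=A$, outputs $\dot\Omega$ modulo $t^p$. Each of its products costs fewer than $2p$ commutators, by Example~\ref{ex:poly}.

For the lower bound, take the Lie algebra with basis $a_1,\dots,a_p$ in which $[a_1,a_j]=za_j$ and $[a_j,a_l]=0$ for $j,l\ge2$, where $z\in\mathbb C$. Variation of constants gives:
$$
   \Omega(t)=ta_1+\beta(tz)\sum_{j\ge2}\Bigl(\int_0^te^{z(t-s)}s^{j-1}\,ds\Bigr)a_j .
$$
Let $B_m(\cdot)$ be the Bernoulli polynomials. The coefficient of $a_j$ in $\Omega_n$, for $2\le j\le n$, is then:
$$
   T_{nj}(z)=c_{n-j,j}\,z^{n-j},\qquad c_{m,j}:=\frac1{m!}\int_0^1B_m(1-s)\,s^{j-1}\,ds,
$$
and $T_{nj}=0$ for $j>n$. For $m\ge1$ we have $c_{m,1}=0$, and integration by parts gives:
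\begin{equation}
\label{parts}
   c_{m,j}-(j-1)\,c_{m+1,j-1}=-\frac{B_{m+1}}{(m+1)!}\qquad(j\ge2).
\end{equation}

Now take a formula of cost $M$. Each of its commutators has the form $[\alpha a_1+v,\alpha'a_1+v']=z(\alpha v'-\alpha'v)$. Here $\alpha,\alpha'$ are constants, and $v,v'$ are constant linear combinations of $a_2,\dots,a_p$ and of earlier commutators. Hence:
$$
   T(z)=T(0)+zU(1-zN)^{-1}V
$$
for constant matrices $U,N,V$, with $N$ of size $M\times M$. Let $H$ be the matrix whose entry in row $(\mu,n)$ and column $(\nu,j)$, for $\mu,\nu\ge0$, is the coefficient of $z^{\mu+\nu+1}$ in $T_{nj}$. This entry equals $(UN^\mu N^\nu V)_{nj}$, so $H$ has rank at most $M$.

An entry of $H$ vanishes unless $n-\mu-1=\nu+j$. So $H$ is block diagonal, the blocks being indexed by this common value $d$. For $2\le d\le p-1$ the block is:
$$
   (c_{\mu+\nu+1,\,d-\nu}),\qquad 0\le\mu\le p-d-1,\quad 0\le\nu\le d-2 .
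$$
By (\ref{parts}), invertible column operations turn it into the matrix with entries $B_{\mu+\nu+2}/(\mu+\nu+2)!$. Euler's formula for the Bernoulli numbers gives:
$$
   i^{\mu+\nu}\frac{B_{\mu+\nu+2}}{(\mu+\nu+2)!}=\sum_{k\in\mathbb Z\setminus\{0\}}\frac1{(2\pi k)^{\mu+\nu+2}} .
$$
The right-hand side is the moment matrix of a positive measure with infinite support, so its leading square submatrices are invertible. The block therefore has rank $\min(d-1,p-d)$. These ranks add up to $\lfloor(p-1)^2/4\rfloor$.
\end{proof}

\subsection{The sum of the classical Magnus expansion}

The quadratic lower bound does not apply to the sum of the series, even for a general analytic coefficient.

\begin{thm}\label{thm:analytic}
There are absolute constants $c,C>0$ with the following property. For $0<h\le c$ there is a formula, depending only on $h$ and $\vep$, with at most $C\ell^{3/2}\log^4\ell$ commutators, which computes $\Omega(h)=\log Y(h)$ within $\vep$ from finitely many Taylor coefficients of $A$. It is valid for every $\cB$-valued $A$ that is holomorphic and bounded by $1$ in the unit disc.
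\end{thm}

\begin{proof}
Let $P$ be a large constant multiple of $\ell$. It is enough to reach the accuracy $Ce^{-P}$. We have $\|a_j\|\le1$, so by (\ref{Lip}) we may discard the $a_j$ with $j>P$.

{\sl Reduction to a periodic coefficient.} Following Ingham~\cite{Ingham}, let $\psi$ be the infinite convolution of the uniform probability densities on $[0,b_n]$, $n\ge1$, where $b_n$ is proportional to $1/(n\log^2(n+1))$ and $\sum b_n=\pi$. Extend $\psi$ with period $2\pi$. The Fourier transform of the $n$-th factor at $k$ is bounded by $\min(1,2/(b_n|k|))$. For large $|k|$, at least $c|k|/\log^2|k|$ of these bounds are below $1/e$. So, for a small constant $c_0\in(0,1]$, the function $\psi$ has finite norm:
$$
   \|\psi\|_w:=\sum_k|\psi_k|e^{w(k)},\qquad w(k):=\frac{c_0|k|}{\log^2(e^2+|k|)} .
$$
The weight $w(k)$ increases with $|k|$, while $w(k)/|k|$ decreases. So $w$ is subadditive and the norm is submultiplicative. The periodic function $\phi(\theta)=\int_0^\theta(\psi(s)-\psi(s-\pi))\,ds$ also has finite norm. It increases from $0$ to $1$ on $[0,\pi]$, with derivative $\psi$. Hence $\tilde A:=h\,\psi\cdot A(h\phi)$ has holonomy $Y(h)$ over $[0,2\pi]$. Its Fourier coefficients are linear combinations of the inputs, and for $h\le c$:
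$$
   \|\tilde A\|_w\le\frac{h\|\psi\|_w}{1-h\|\phi\|_w}\le\frac1{200}.
$$

{\sl Splitting.} Let $K$ and $K'$ be the least positive integers with $w(K)\ge\sqrt P$ and $w(K')\ge P$. Then $K\le C\sqrt P\log^2P$. We discard the harmonics beyond $K'$, at the price of an error $Ce^{-P}$. Write what remains as $B+\mu_0E$. Here $B$ contains the harmonics $|k|\le K$, the function $E$ contains the others, and $\mu_0:=e^{-\sqrt P/2}$. Put $\sigma:=w(K')/(2K')$, so that $c/\log^2P\le\sigma\le1$. We have $\sigma|k|\le w(k)/2$ for $|k|\le K'$, and $\sqrt P\le w(k)$ for $|k|>K$. Therefore:
\begin{equation}
\label{strip}
   \|B\|_\sigma+\|E\|_\sigma\le1/200 .
\end{equation}
Set $Z(\mu):=\log\Hol(B+\mu E)$ for $|\mu|\le1$. We have to compute $Z(\mu_0)$. By Theorem~\ref{thm:Floquet}, an approximation $Z_0$ of $Z(0)$ within $e^{-P}$ costs at most $CKP\log^2P\le CP^{3/2}\log^4P$.

{\sl Continuation in $\mu$.} Differentiating the holonomy with respect to $\mu$ gives:
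\begin{equation}
\label{mu}
   \frac{dZ}{d\mu}=\beta(\ad_Z)\bigl(V_\mu(2\pi)\bigr),\qquad\text{where}\quad
   \frac{dV_\mu}{d\theta}=[B+\mu E,V_\mu]+E,\quad V_\mu(0)=0 .
\end{equation}
By (\ref{strip}), both $\|Z(\mu)\|$ and $\|V_\mu(\theta)\|$ are at most $1/20$ for $|\mu|\le1$ and $0\le\theta\le2\pi$. Also by (\ref{strip}), a solution of the linear equation in (\ref{mu}) with norm at most $1$ at a real point is bounded by $2$ in the disc of radius $\sigma$ around it. Along $[0,2\pi]$, errors are amplified by a factor at most $2$. So $C/\sigma$ Taylor steps, of length at most $\sigma/2$ and degree $\lceil CP\rceil$, give an approximation $\tilde V_\mu$ of $V_\mu(2\pi)$ within $e^{-P}$, uniformly for $|\mu|\le1$. By Lemma~\ref{lem:Taylor}, this is a formula of cost at most $CP\log^3P$. Its scalars are polynomials in $\mu$.

Let $\tilde\beta$ be the Taylor polynomial of $\beta$ of degree $\lceil P\rceil$, and put $f(\mu,Z):=\tilde\beta(\ad_Z)(\tilde V_\mu)$. This is again a formula of cost at most $CP\log^3P$. On the set $|\mu|\le1$, $\|Z\|\le1/2$, the field $f$ is bounded by $1/4$, is $C$-Lipschitz in $Z$, and lies within $Ce^{-P}$ of the right-hand side of (\ref{mu}). So the solution of $d\tilde Z/d\mu=f(\mu,\tilde Z)$ with $\tilde Z(0)=Z_0$ is holomorphic and bounded by $1/2$ in the unit disc. By Gronwall's lemma it lies within $Ce^{-P}$ of $Z$.

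Finally, the Taylor polynomial of $\tilde Z$ of degree $m=\lceil2\sqrt P\rceil$ has error at most $\mu_0^m\le e^{-P}$ at $\mu_0$. By Lemma~\ref{lem:Taylor} it costs at most $C(P\log^3P)\,m\log m\le CP^{3/2}\log^4P$.
\end{proof}

\subsection{Lower bounds for the sum}

\begin{prop}\label{prop:lower}
In each of Theorems~\ref{thm:Floquet},~\ref{thm:BCH} and~\ref{thm:analytic}, any formula of accuracy $\vep$ has at least $\kappa\ell$ commutators when $\vep$ is small. Here $\kappa>0$ depends only on the size of the admissible neighbourhood, or on $h$ in the last case.
\end{prop}

\begin{proof}
Fix a small $\delta>0$, and take the matrices:
$$
   x=\begin{pmatrix}z&0\\0&0\end{pmatrix},\qquad
   y=\begin{pmatrix}0&\delta\\0&0\end{pmatrix},\qquad |z|\le\delta ,
$$
so that $[x,y]=zy$. If the only non-zero inputs are $x$ and $y$, the coefficient of $y$ in the output of a formula of cost $M$ is a polynomial in $z$ of degree at most $M$. The coefficient of $y$ in the exact answer is:
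\begin{itemize}
\item $2\pi z/(z-i)$ for $A(\theta)=x+ye^{i\theta}$;
\item $\beta(-z)$ for $\log(e^xe^y)$;
\item $h^2\sum_{m\ge0}c_{m,2}(hz)^m$ for $A(t)=x+ty$, where $c_{m,2}=-B_{m+1}/(m+1)!$ for $m\ge1$ by (\ref{parts}).
\end{itemize}
Recall that $|B_m|/m!\ge2(2\pi)^{-m}$ for even $m\geq2$. So in each case, for one of the two values $m=M+1$, $m=M+2$, the Taylor coefficient of degree $m$ has modulus at least $\gamma^m$, with $\gamma\in(0,1)$ independent of $M$. Cauchy's estimate on $|z|=\delta$ gives $\delta(\gamma\delta)^m\le\vep$.
\end{proof}

\begin{rmk}\label{rmk:Lie}
The upper bounds hold in every Banach--Lie algebra with $\|[x,y]\|\le\|x\|\|y\|$. Indeed, apply them in the free associative algebra on the inputs, completed for the $\ell^1$ norm in which each letter is weighted by the norm of the corresponding input. (The proof of Theorem~\ref{thm:analytic} uses only $\|a_j\|\le1$.) The error is a Lie series. By the Dynkin--Specht--Wever theorem, its value in the Banach--Lie algebra is bounded by its $\ell^1$ norm. For real inputs, separating real and imaginary parts gives a formula with real scalars and at most four times the cost.
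\end{rmk}

\medskip

We close with the limits of these results. Linear combinations are free in our model and the constants have not been optimized, so we make no claim about practical efficiency at low orders. The formulas of Theorems~\ref{thm:Floquet},~\ref{thm:BCH} and~\ref{thm:analytic} reach a prescribed accuracy, but they need not reproduce any term of the series exactly.

Two exponents remain undetermined. For a general analytic coefficient, the exponent of $\ell$ lies between $1$ and $3/2$. For a Magnus integrator of exact order $p$, which outputs only the sum $\Omega_1+\dots+\Omega_p$ up to terms of higher degree, the last example in the proof of Proposition~\ref{prop:lower} shows that $p-3$ commutators are necessary, while Theorem~\ref{thm:terms} shows that $8p^2$ suffice. We do not know whether a subquadratic number is possible there.

\end{document}
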